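# Escaping orbits exist generically in the quasi-periodic Littlewood boundedness problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\ddot x+G'(x)=p(t)$, where $G$ is a superquadratic polynomial and $p$ is quasi-periodic with $N\ge2$ frequencies. For smooth $p$ and Diophantine frequencies all solutions are known to be bounded. We prove that for Baire generic $C^\infty$ forcing and generic frequencies, every sufficiently high energy level contains the initial value of a solution with $|x(t)|+|\dot x(t)|\to\infty$. For $\ddot x+x^3=p(t)$ and $N\ge3$ there are entire examples. For $\ddot x+a(t)x^3=p(t)$, escape is generic among entire coefficients for every $N\ge2$.

## 1 Introduction

A particle in a potential well $G$, driven by a bounded force, obeys
$$\ddot x+G'(x)=p(t).\tag{1.1}$$
Littlewood's boundedness problem asks whether its energy $E=\frac12\dot x^2+G(x)$ can become arbitrarily large. Throughout, $G$ is a polynomial of even degree at least four with positive leading coefficient. The model case is Duffing's equation, $G(x)=x^4/4$.

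For general bounded forcing, unbounded solutions do occur, as shown by Littlewood [Lit] and Ortega [Or]. For periodic forcing, Morris [Mor] proved boundedness in the cubic case. Dieckerhoff and Zehnder [DZ] extended this to polynomial potentials with smooth periodic coefficients. In that class escape requires coefficients of low regularity, see [LY] and [La].

Levi and Zehnder [LZ] proved boundedness for smooth quasi-periodic forcing,
$$p_\Theta(t)=P(\Theta+t\omega),\qquad \Theta\in\mathbb T^N=\mathbb R^N/\mathbb Z^N,\tag{1.2}$$
provided that $\omega$ is Diophantine. The same hypothesis appears in recent work such as [Xu], and the question whether it is needed is stated for instance in [HL]. The results available without it point towards stability. Wang and You [WY] obtained boundedness for a class of analytic equations with two frequencies. Building on work of Kunze and Ortega [KO], Schließauf [Sch] treated $G'(x)=|x|^{\alpha-1}x$ with $\alpha\ge3$ and arbitrary rationally independent frequencies. He showed that for almost every $\Theta$ the escaping orbits form a null set. This leaves open whether an escaping, or even an unbounded, solution can exist. To our knowledge no example with $P\in C^\infty$ was known.

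We show that boundedness fails, and that it fails generically. Say that $(P,\omega)$ has property **(E)** if $\omega$ is rationally independent and there is an $E_*$ such that, for every $\Theta\in\mathbb T^N$ and every $E_0\ge E_*$, equation (1.1) with $p=p_\Theta$ has

- a solution with $E(0)=E_0$ and $\lim_{t\to\infty}E(t)=\infty$, and
- a solution with $E(0)=E_0$ and $\liminf_{t\to\infty}E(t)<\limsup_{t\to\infty}E(t)=\infty$.

**Theorem 1.1.** *For every $G$ as above and every $N\ge2$, the pairs with property (E) form a residual subset of $C^\infty(\mathbb T^N)\times\mathbb R^N$.*

Analyticity does not restore boundedness. Let $\mathcal A(\mathbb T^N)$ be the Fréchet space of real functions on $\mathbb T^N$ that extend to entire functions, with locally uniform convergence on $\mathbb C^N$.

**Theorem 1.2.** *Let $G(x)=x^4/4$ and $N\ge3$. For every $P$ in a residual subset of $\mathcal A(\mathbb T^N)$, the set of $\omega$ such that $(P,\omega)$ has property (E) is dense in $\mathbb R^N$.*

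**Theorem 1.3.** *Let $N\ge2$. For a residual set of triples $(a,P,\omega)\in\mathcal A(\mathbb T^N)^2\times\mathbb R^N$ with $a>0$, and for every $\Theta$, the equation*
$$\ddot x+a(\Theta+t\omega)\,x^3=P(\Theta+t\omega)\tag{1.3}$$
*has a solution with $|x(t)|+|\dot x(t)|\to\infty$ as $t\to\infty$.*

**Remark 1.4.** By the Kuratowski–Ulam theorem, a generic smooth $P$ has escaping solutions for a residual set of frequencies, whereas by [LZ] all solutions are bounded for almost every frequency. For odd integers $\alpha$, the null sets of [Sch] are thus generically nonempty for all phases. Our proofs give neither an explicit arithmetic condition nor a speed of escape. We make no claim about (1.1) with analytic $P$ and $N=2$.

The paper is organized as follows. In Section 2 we show that the only obstruction to escape is a *barrier*, that is, a closed curve which moves with the flow and remains a graph in action-angle coordinates for all time. Here we adapt Mather's connecting mechanism [Mat] in the formulation of Bernard [Be].

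The area enclosed by a barrier is constant. If barriers persist while $\omega$ tends to a rational vector, we obtain a family of periodic equations, indexed by $\Theta$, which all have a barrier of one and the same area. Its rotation number either varies with $\Theta$ or is constant, and we show that both cases are exceptional.

Section 3 collects properties of barriers for periodic forcing, and Section 4 determines what can be achieved by perturbing $p$ alone. In Section 5 we prove that barriers generically cannot be carried across a resonance. This excludes the first case. Section 6 excludes the second case, by a different argument for each theorem.

The underlying phenomenon is the loss of adiabatic invariance at resonances, cf. [Ne]. Drift for generic families of twist maps was obtained by Moeckel [Moe], Le Calvez [LC] and Mandorino [Man]. In those works the maps may be composed in any order and perturbed freely. Here the order is prescribed by the flow on the torus, and only a function of time may be perturbed.

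## 2 A theorem about escaping solutions

### 2.1 Action-angle coordinates

Put $y=\dot x$, $\alpha+1=\deg G$ and $\sigma=2/(\alpha+3)\le1/3$. Since $\dot E=py$, all solutions are global. For large $E$, let $r$ be the area enclosed by the energy level, and let $\vartheta\in\mathbb T$ be the conjugate angle, measured from the positive $y$-axis. Rescaling the level curve to area one shows that
$$E=h(r)=r^{2-2\sigma}\kappa(r^{-\sigma}),\qquad x=r^\sigma X(\vartheta,r^{-\sigma}),$$
where $\kappa$ and $X$ are analytic up to $r^{-\sigma}=0$, and $\kappa(0)>0$.

Extend $h$ from large $r$ to a smooth function on $\mathbb R$ such that $h''$ is positive, and constant for $r\le0$. Fix $B>0$ and consider forcing functions of class $C^2$ with $|p|\le B$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$, and set
$$H(\vartheta,r,t)=h(r)-p(t)\,\chi(r/r_*)\,x(\vartheta,r).$$
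For large $r$ we have $h''\asymp r^{-2\sigma}$ and $\partial_r^i\partial_\vartheta^jx=O(r^{\sigma-i})$. So we can choose $r_*=r_*(G,B)$ such that
$$H_{rr}\ge\tfrac12h'',\qquad|\dot\vartheta-h'(r)|\le1,\qquad\Big|\frac d{dt}h'(r)\Big|\le1.\tag{2.1}$$
Thus $H$ is a Tonelli Hamiltonian on $\mathbb T\times\mathbb R$. Its flow $\phi_s^t$ is complete, and it describes (1.1) in the region $r\ge r_*$.

By (2.1), the increment of $\vartheta$ over $[t-1,t]$ differs from $h'(r(t))$ by at most $2$. If the angles of two orbits never agree modulo $1$ during $(t-1,t)$, their increments differ by at most $1$, and hence
$$|h'(r_1(t))-h'(r_2(t))|\le5.\tag{2.2}$$
Define $c_*$ by $h'(c_*)=h'(r_*)+8$.

### 2.2 Barriers

An *invariant graph* on an interval $I$ is a continuous function $v:\mathbb T\times I\to\mathbb R$ such that $\phi_s^t$ maps the graph of $v(\cdot,s)$ onto that of $v(\cdot,t)$ for all $s,t\in I$. Its *class* $c=\int_{\mathbb T}v\,d\vartheta$ is independent of $t$, because the flow is exact symplectic. A *barrier* is an invariant graph on $\mathbb R$.

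**Lemma 2.1.** *(a) Let $v$ be an invariant graph of class $c$ on $[t-1,t+1]$. Then $|h'(v(\cdot,t))-h'(c)|\le5$, and $v(\cdot,t)$ has a Lipschitz constant depending only on $G$, $B$ and a bound for $|c|$.*

*(b) Let $p_j\to p$ locally uniformly. Let $v_j$ be invariant graphs for $p_j$ on intervals exhausting $\mathbb R$, with classes $c_j\to c$. Then a subsequence converges locally uniformly to a barrier of class $c$ for $p$.*

*Proof.* The first estimate follows from (2.2), since $v(\cdot,t)$ takes the value $c$. In a compact range of $r$ there is a small $\tau>0$ such that $\pm\partial\vartheta(t\pm\tau)/\partial r(t)\ge C^{-1}$ and $|\partial\vartheta(t\pm\tau)/\partial\vartheta(t)|\le C$, uniformly in $p$ and $t$. Points on the graph keep their order at both times $t\pm\tau$. This gives $|r_2-r_1|\le C^2|\vartheta_2-\vartheta_1|$ at time $t$. As the vector field is bounded, a Lipschitz bound in $t$ follows too. Now (b) is a consequence of the Arzelà–Ascoli theorem. ∎

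A barrier of class $c\ge c_*$ therefore stays above $r=r_*$, at a uniform distance. It consists of solutions of (1.1) and encloses the area $c$ in the $(x,y)$-plane.

A Lipschitz invariant graph satisfies $v_t+\partial_\vartheta[H(\vartheta,v,t)]=0$ almost everywhere. So it has a *potential* $V\in C^1(\mathbb R\times I)$ with
$$V_\vartheta=v,\qquad V_t+H(\vartheta,V_\vartheta,t)=0.\tag{2.3}$$

For $\|P\|_\infty\le B$ and any $\omega\in\mathbb R^N$, define
$$Z(P,\omega)=\{c\ge c_*:\ \text{for every }\Theta\text{, the forcing }p_\Theta\text{ has a barrier of class }c\}.$$
By Lemma 2.1(b), for every compact interval $I$,
$$\text{the condition }Z(P,\omega)\cap I=\emptyset\text{ is open in }(P,\omega).\tag{2.4}$$

### 2.3 Escape in the absence of barriers

Let $\mathcal L$ be the Lagrangian of $H$. A Lipschitz function $U:\mathbb R\to\mathbb R$ has *class* $c$ if $U(\vartheta+1)=U(\vartheta)+c$. For $s<t$ put
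$$\mathcal T_s^tU(\vartheta)=\min_{\gamma(t)=\vartheta}\Big(U(\gamma(s))+\int_s^t\mathcal L(\gamma,\dot\gamma,t')\,dt'\Big).$$
We use the following standard properties of this Lax–Oleinik operator, see [Be] and [CS].

**(L1)** $\mathcal T_s^tU$ is semiconcave and of class $c$, and $\mathcal T_t^{t'}\mathcal T_s^t=\mathcal T_s^{t'}$. Minimizers are projections of orbits. Limits of minimizers, under convergence of the forcing and of uniformly Lipschitz data $U$, are minimizers.

**(L2)** Let $\gamma$ be a minimizer with momentum $r$. For $s<t'<t$, the function $\mathcal T_s^{t'}U$ is differentiable at $\gamma(t')$ with derivative $r(t')$. The same holds for $t'=s$ if $U$ is semiconcave. If $\mathcal T_s^tU$ is differentiable at $\gamma(t)$, its derivative is $r(t)$.

For semiconcave $U$, let $\mathcal G(U)\subset\mathbb T\times\mathbb R$ be the closure of the graph of $U'$. Every point of $\mathcal G(\mathcal T_s^tU)$ is the endpoint of a minimizing orbit, and $\mathcal G(\mathcal T_s^tU)\subset\phi_s^t(\mathcal G(U))$. By (L2), distinct minimizers do not meet at interior times. So (2.2) yields
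$$|h'(r)-h'(c)|\le5\quad\text{on }\mathcal G(\mathcal T_s^tU),\qquad t\ge s+1.\tag{2.5}$$

**Theorem 2.2.** *Let $P$ be smooth with $\|P\|_\infty\le B$, and let $\omega$ be rationally independent. If $Z(P,\omega)\cap[c_0,\infty)=\emptyset$ for some $c_0\ge c_*$, then (E) holds with $E_*=h(c_0)$.*

*Proof.* Fix a compact interval $I\subset[c_0,\infty)$. A barrier for one phase gives barriers for a dense set of phases by translation in time, and then for all phases by Lemma 2.1(b). So no $p_\Theta$ has a barrier with class in $I$. By the same lemma, there is a $t_0\ge1$ such that no $p_\Theta$ has an invariant graph on $(0,2t_0)$ with class in $I$.

Let $\mathcal K$ be the compact set of pairs $(\Theta,U)$ such that $U(0)=0$, the class $c$ of $U$ lies in $I$, and $|h'(U')-h'(c)|\le5$ almost everywhere. For such a pair put $U_1=\mathcal T_0^{t_0}U$. The starting points of the minimizers for $\mathcal T_{t_0}^{2t_0}U_1$ form a closed subset of $\mathbb T$.

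Suppose this subset is all of $\mathbb T$. Each of these minimizers extends to one for $\mathcal T_0^{2t_0}U$. By (L2), the semiconcave function $U_1$ is everywhere differentiable, hence $C^1$. Moreover, for $0<t<2t_0$ the closed curve $\phi_{t_0}^t(\mathcal G(U_1))$ lies in the graph of the derivative of $\mathcal T_0^tU$. So it projects injectively, and therefore bijectively, to $\mathbb T$. We obtain an invariant graph of class $c$ on $(0,2t_0)$, which is impossible.

Hence some closed arc $J$ contains no starting point. Let $\zeta$ be a smooth function of class $1$ with $\zeta'$ supported in $J$. By (L1), for small $|\delta|$ the minimizers for
$$\tilde U=\mathcal T_{t_0}^{2t_0}(U_1+\delta\zeta)$$
still start outside $J$, and this remains true for nearby pairs in $\mathcal K$. By compactness, one bound $|\delta|\le\delta_0(I)$ works on all of $\mathcal K$. Outside $J$ the term $\delta\zeta$ does not change the initial momentum. So, if $U$ is semiconcave,
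$$\mathcal G(\tilde U)\subset\phi_{t_0}^{2t_0}(\mathcal G(U_1))\subset\phi_0^{2t_0}(\mathcal G(U)).$$
The function $\tilde U$ is semiconcave, has class $c+\delta$, and satisfies the bound (2.5) for that class. After decreasing $\delta_0$, (2.1) and (2.5) show that orbits ending in $\mathcal G(\tilde U)$ satisfy $|h'(r)-h'(c)|\le7$ on $[0,2t_0]$. In particular they solve (1.1).

Now start with $U=c_1\vartheta$, where $h(c_1)=E_0$, and iterate this step along a sequence of classes $c_j\ge c_0$ with sufficiently small increments. Pulled back to time $0$, the sets $\mathcal G$ form a decreasing sequence of nonempty compact subsets of $\{r=c_1\}$. A point of their intersection gives a solution with $|h'(r)-h'(c_j)|\le7$ during the $j$-th step. The admissible increments are bounded below on compact intervals. Hence $(c_j)$ can be chosen to tend to infinity, or to be unbounded while returning to $c_1$ infinitely often. ∎

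## 3 Periodic forcing

### 3.1 Rotation numbers

Let $p$ be $T$-periodic, with period map $F$. An orbit is *minimal* if its lifted angle minimizes the action with fixed endpoints on every compact interval. Two orbits *meet* if their lifted angles agree at some time. We need three facts from Aubry–Mather theory, see [Ba, §§3–5], applied to the minimal action over one period.

**(A1)** A minimal orbit has a rotation number $\rho$, and $|\vartheta(nT)-\vartheta(0)-n\rho|<1$ for all $n$. If $m\ne n\rho$ is an integer, then $\vartheta(nT)-\vartheta(0)-m$ has the sign of $n\rho-m$.

**(A2)** Two distinct minimal orbits meet at most once. If they have the same irrational rotation number, they do not meet.

**(A3)** Let a minimal orbit have $\rho=m/n$ in lowest terms, and put $d=\vartheta(nT)-\vartheta(0)-m$. If $d=0$, then $\vartheta(t+nT)=\vartheta(t)+m$. Otherwise the orbit is heteroclinic between two neighbouring periodic minimal orbits. It runs from the lower to the upper one if $d>0$, and conversely if $d<0$. Two distinct minimal orbits with rotation number $m/n$ can meet only if their values of $d$ have strictly opposite signs.

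By (2.3) and Fenchel's inequality, all orbits on a barrier are minimal. They are ordered, so they have a common rotation number. Given $m/n$ in lowest terms, we regard $d$ as a continuous function $d_v$ of the initial angle on the barrier $v$.

**Lemma 3.1.** *(a) The rotation number of a barrier depends only on $p$ and the class $c$. The resulting function $\rho(p,c)$ is continuous where it is defined.*

*(b) A barrier with irrational rotation number is determined by that number and is $T$-periodic.*

*(c) For barriers $v$ with rotation number $m/n$, the set $\Pi(p)=\{(\vartheta,v(\vartheta,0)):d_v(\vartheta)=0\}$ is nonempty and independent of $v$, and $v$ is determined by the sign of $d_v$. If $d_v\le0$ everywhere, then $v$ is the only barrier of its class.*

*(d) Each $z\in\Pi(p)$ has minimal period $n$ under $F$, and satisfies $\operatorname{tr}DF^n(z)\ge2$ and $DF^n(z)\ne I$.*

*Proof.* Graphs with equal means intersect, so two barriers of the same class share an orbit. Continuity follows from (A1) and Lemma 2.1(b). Uniqueness in (b) follows from (A2). Periodicity follows by comparing $v$ with $v(\cdot,\cdot+T)$.

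The first sentence of (c) follows from (A3). Let $d_v\le0$ and let $w$ be a barrier of the same class. At a point where $w\ne v$, an orbit of $v$ meets a different orbit of $w$. By (A3) the first runs downwards and the second upwards, between the same periodic orbits. They cross only once, so the orbit of $w$ is the faster one there. Thus $w\ge v$ everywhere, and equality of the means gives $w=v$.

In (d) the period is $n$ because $m$ and $n$ are coprime. A limit of normalized differences of orbits on $v$ gives a solution $(\xi,\eta)$ of the variational equation with $\xi(0)=1$ and $|\eta|\le C\xi$. Hence $\xi>0$ on $\mathbb R$. The positive numbers $\xi_j=\xi(jnT)$, $j\in\mathbb Z$, satisfy $\xi_{j+1}+\xi_{j-1}=(\operatorname{tr}DF^n)\,\xi_j$. A positive sequence on $\mathbb Z$ cannot be strictly concave, so the trace is at least $2$. Finally, the solution $(\tilde\xi,\tilde\eta)$ with initial value $(0,1)$ satisfies $\frac d{dt}(\tilde\xi/\xi)=H_{rr}/\xi^2>0$. So $\tilde\xi(nT)\ne0$. ∎

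### 3.2 Almost invariant curves

The next lemma shows that the order of rotation numbers is stable under errors that are polynomially small in the difference of the classes.

Fix $L>0$. A pair $(v,f)$ is called *$\delta$-closed* for $p$ if the following holds. The function $v$ is an $L$-Lipschitz invariant graph on $[0,T]$, with $|v|\le L$ and $|v(\cdot,T)-v(\cdot,0)|\le\delta$. The map $f$ is the lift of an orientation preserving circle homeomorphism, and $|f(\vartheta(0))-\vartheta(T)|\le\delta$ for every orbit on $v$.

**Lemma 3.2.** *There is a constant $C_0=C_0(G,B,T,L)$ with the following property. Let $(v,f)$ and $(w,g)$ be $\delta$-closed for the same $p$, with classes $c$ and $c+\Delta$. If $\Delta>C_0\delta^{1/5}$, then the rotation numbers satisfy $\rho(f)\le m/n\le\rho(g)$ for some rational $m/n$.*

*Proof.* Let $D=W-V$ be the difference of the potentials, and put $D_0=D(\cdot,0)$. Then $D_0(\vartheta+1)=D_0(\vartheta)+\Delta$. The function $D_0-D(\cdot,T)$ is periodic with derivative at most $2\delta$ in modulus, so it equals $e+O(\delta)$ for a constant $e$.

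Along an orbit on $w$, convexity gives
$$\dot D=H_r(w)(w-v)-H(w)+H(v)\ge C^{-1}(w-v)^2.$$
Likewise $\dot D\le-C^{-1}(w-v)^2$ along an orbit on $v$. Along these orbits $w-v$ is bounded and uniformly Lipschitz. Integrating over $[0,T]$, we obtain, with a constant $\gamma>0$,
$$D_0\circ g\ge D_0+e+\gamma|D_0'|^3-C\delta,\qquad D_0\circ f\le D_0+e-\gamma|D_0'|^3+C\delta.\tag{3.1}$$

Let $n_0=\lceil4/(\gamma\Delta^2)\rceil$. By Dirichlet's theorem there are integers $m$ and $1\le n\le n_0$ with $|ne-m\Delta|\le\Delta/n_0\le\gamma\Delta^3/4$. If $C_0$ is large, then also $nC\delta\le\gamma\Delta^3/4$.

Let $\vartheta_+$ maximize $D_0(\vartheta)-\Delta\vartheta$, so that $D_0'(\vartheta_+)=\Delta$. Iterate (3.1), keeping the cubic term in the first step only. With $\vartheta'=g^n(\vartheta_+)-m$ we find
$$\tfrac12\gamma\Delta^3\le D_0(\vartheta')-D_0(\vartheta_+)\le\Delta(\vartheta'-\vartheta_+).$$
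So $g^n(\vartheta_+)>\vartheta_++m$, and $\rho(g)\ge m/n$. At a minimum point $\vartheta_-$ the same argument gives $f^n(\vartheta_-)<\vartheta_-+m$, and so $\rho(f)\le m/n$. ∎

## 4 The forcing as a control

In this section $\phi^t$ is the flow of (1.1) on the whole plane, from time $0$ to time $t$. Put $A=y\partial_x-G'(x)\partial_y$. Then
$$[\partial_y,A]=\partial_x,\qquad[A,\partial_x]=G''(x)\partial_y,\qquad\big[[x^2\partial_y,A],x^j\partial_y\big]=(j+2)x^{j+1}\partial_y.\tag{4.1}$$
Since $\deg G''\ge2$, repeated brackets of $G''\partial_y$ with $\partial_x$ span a space containing $x^2\partial_y$. Hence every field $x^j\partial_y$ is a linear combination of iterated brackets of $A$ and $\partial_y$, each containing $\partial_y$ at least once. The same formulas hold if $A$ is replaced by $\hat A=A+p(t)\partial_y+\partial_t$.

### 4.1 Linear controllability

Call a smooth function $p$ *transcendent* if, for a dense set of $t$, no finitely generated subfield of $\mathbb R$ contains all the numbers $p^{(j)}(t)$, $j\ge0$. The following lemma is in the spirit of Sontag's universal nonsingular controls [So].

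**Lemma 4.1.** *Let $\mu$ be a compactly supported distribution on $\mathbb R^2$ with $\mu(x\circ\phi^t)=0$ for $0<t<T$. Then $\mu=0$ in each of the following cases:*

*(i) $p$ is continuous, but is not $C^\infty$ on any interval;*

*(ii) $p$ is transcendent and $\mu$ has finite support.*

*Proof.* Put $\mu_t(f)=\mu(f\circ\phi^t)$. For polynomials $f$ we have
$$\frac d{dt}\mu_t(f)=\mu_t(Af)+p(t)\,\mu_t(\partial_yf).\tag{4.2}$$
Let $\mathcal V$ be the space of polynomials $f$ with $\mu_t(f)\equiv0$ on $(0,T)$. Suppose that $f\in\mathcal V$ and $\partial_yf\notin\mathcal V$. Then on some interval
$$p(t)=-\mu_t(Af)/\mu_t(\partial_yf).\tag{4.3}$$
If $p$ is $C^j$ there, then (4.2) and (4.3) show that it is $C^{j+1}$. This contradicts (i).

In case (ii), fix $t$ in that interval. The distribution $\mu_t$ is described by finitely many real numbers. Together with the coefficients of $f$ and $G$ they generate a field. Differentiating (4.3) by means of (4.2) shows inductively that this field contains every $p^{(j)}(t)$. This contradicts (ii).

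So $\mathcal V$ is invariant under $\partial_y$, and by (4.2) under $A$. By (4.1) it is invariant under all $x^j\partial_y$, and thus under $y\partial_x$. Since $x\in\mathcal V$, it contains $y$, all $x^j$, and finally all monomials. Polynomials are dense in $C^\infty(\mathbb R^2)$, so $\mu=0$. ∎

### 4.2 Imitating a dilation

The dilation $z\mapsto\lambda z$ of the plane changes areas and preserves rotation numbers. It does not preserve the form of (1.1), but a small rapidly oscillating force can imitate it to any polynomial order. The tools, Chen's series [Ch] and the generation of brackets by oscillating inputs (cf. [Liu]), come from control theory. Write $F_p$ for the period map of a $T$-periodic forcing $p$.

**Lemma 4.2.** *For every $k\in\mathbb N$ there is an integer $\beta=\beta(k,G)\ge1$ with the following property. Let $p$ be smooth and $T$-periodic, let $K\subset\mathbb R^2$ be compact, and let $M\in\mathbb N$. For all sufficiently small $\tau$ with $T/\tau\in\mathbb N$, and all $\lambda$ with $|\lambda-1|\le\tau^\beta$, there are smooth $T$-periodic functions $u_\lambda$ such that*
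$$\|u_\lambda\|_{C^k}\le C\tau,\qquad|\lambda F_{p+u_\lambda}(z)-F_{p+u_1}(\lambda z)|\le C\tau^M\quad(z\in K).$$
*The constant $C$ is independent of $\tau$ and $\lambda$.*

*Proof. Step 1: a nilpotent model.* Consider the free associative algebra on $e_0,e_1$, modulo words of length greater than $M$. In the Lie algebra generated by $e_0,e_1$, let $\mathfrak i$ be the ideal generated by $e_1$. For $\ell>0$ and $w\in C_c^\infty(0,\ell)$, solve
$$g'=g\,(e_0+w(s)e_1),\qquad g(0)=1,$$
and put $S(w)=g(\ell)\in\exp(\ell e_0+\mathfrak i)$. After right translation, the image of $DS(w)$ is
$$V(w)=\operatorname{span}\{\operatorname{Ad}_{g(s)}e_1:0\le s\le\ell\}\subset\mathfrak i.$$
Concatenation of controls gives $V(w*w')=V(w)+\operatorname{Ad}_{S(w)}V(w')$. So the sum of all the spaces $V(w)$ is invariant under every $\operatorname{Ad}_{S(w)}$. Approximating constant controls, we see that it is invariant under $\operatorname{ad}e_0$ and $\operatorname{ad}e_1$. Therefore it equals $\mathfrak i$.

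If $\dim V(w_0)$ is maximal, the concatenation formula now shows that $V(w_0)\supset\operatorname{Ad}_{S(w_0)}\mathfrak i=\mathfrak i$. Rescaling $s$ and $e_0$, we may assume $\ell=1$. By the inverse function theorem, every element of $\exp(e_0+\mathfrak i)$ near $S(w_0)$ equals $S(w)$, with $w$ in a fixed bounded subset of a finite-dimensional subspace of $C_c^\infty(0,1)$.

*Step 2: the target.* Define $u_1(j\tau+\tau s)=\tau^{k+1}w_0(s)$ for $j\in\mathbb Z$ and $0\le s\le1$. The map $z\mapsto\lambda^{-1}F_{p+u_1}(\lambda z)$ is the period map of
$$\ddot x+\lambda^{-1}G'(\lambda x)=\lambda^{-1}(p+u_1).\tag{4.4}$$
In the variables $(x,y,t)$ the vector field of (4.4) is $\hat A+u_1\partial_y+\sum_{j\le\alpha}O(\tau^\beta)x^j\partial_y$, where the coefficients depend on time only.

Put $A_0=\tau\hat A$ and $A_1=\tau^{k+2}\partial_y$. The fields $x^j\partial_y$ with $j\le\alpha$ are linear combinations of finitely many brackets $\Lambda_i(\hat A,\partial_y)$, each containing $\partial_y$. We have $\Lambda_i(A_0,A_1)=\tau^{b_i}\Lambda_i(\hat A,\partial_y)$ with integers $b_i$. Set $\beta=\max b_i$, which does not depend on $M$ or $p$. On the window $t=j\tau+\tau s$, in the time $s$, the field of (4.4) becomes
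$$A_0+w_0(s)A_1+\sum_i\varepsilon_i(s)\Lambda_i(A_0,A_1),\qquad\varepsilon_i=O(\tau).\tag{4.5}$$
Replace $A_0,A_1$ by $e_0,e_1$ and solve the corresponding equation for $g$. The endpoint lies in $\exp(e_0+\mathfrak i)$, within $O(\tau)$ of $S(w_0)$. So it equals some $S(w)$ as in Step 1. On this window put $u_\lambda=\tau^{k+1}w(s)$, taking $w=w_0$ if $\lambda=1$. Doing this for $0\le j<T/\tau$ defines $u_\lambda$, and $\|u_\lambda\|_{C^k}=O(\tau)$.

*Step 3: the error.* Let $Y_s$ be either (4.5) or $A_0+w(s)A_1$. On compact sets it is $O(\tau)$, together with its derivatives in $(x,y,t)$. For its flow and a coordinate function $f$, repeated integration gives
$$f(z(1))=\sum_{j=0}^M\int_{0<s_1<\dots<s_j<1}(Y_{s_1}\cdots Y_{s_j}f)(z(0))\,ds+O(\tau^{M+1}).$$
Expand the sum in words in $A_0,A_1$. Words of length greater than $M$ contribute $O(\tau^{M+1})$. The others have the same coefficients for both fields, by the choice of $w$. So the two flows differ by $O(\tau^{M+1})$ over one window. Both flows are uniformly Lipschitz on compact sets over subintervals of $[0,T]$. Summing over the $T/\tau$ windows proves the lemma. ∎

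## 5 Resonances

### 5.1 Generic families

Suppose that $T\omega$ is a primitive integer vector, so that every $p_\Theta$ is $T$-periodic. Choose $l\in\mathbb Z^N$ with $l\cdot\omega=1/T$. If $u$ is $T$-periodic, then
$$\theta\mapsto u\big(Tl\cdot(\theta-\Theta)\big)\tag{5.1}$$
is a function on $\mathbb T^N$ that restricts to $u(t)$ on the orbit $\Theta+t\omega$.

Given $\Theta',\Theta''\in\mathbb R^N$ and $n\ge1$, let $F_s$ be the period map of (1.1) at the phase $(1-s)\Theta'+s\Theta''$. Define $\Psi:\mathbb R^3\to\mathbb R^3$ by
$$\Psi(s,z)=\big(F_s^n(z)-z,\ \operatorname{tr}DF_s^n(z)-2\big).$$
The next lemma is a version of Meyer's genericity theorem [Me] in which only the forcing is perturbed.

**Lemma 5.1.** *Let $N\ge1$. The following holds for a residual set of $P$ in $C^\infty(\mathbb T^N)$, and also in $\mathcal A(\mathbb T^N)$. At every zero $(s,z)$ of $\Psi$ such that $s\in[0,1]$, $z$ has minimal period $n$ and $DF_s^n(z)\ne I$, the derivative $D\Psi$ is invertible.*

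*Proof.* Let $K_j(P)$ be the compact set of zeros with $s\in[0,1]$, $|z|\le j$, $\|DF_s^n(z)-I\|\ge1/j$, and $|F_s^i(z)-z|\ge1/j$ for $0<i<n$. It depends upper semicontinuously on $P$. So invertibility on $K_j(P)$ is an open condition, and it remains to prove density.

By Baire's theorem there is an entire $T$-periodic function $q$ whose derivatives at each rational time are algebraically independent over $\mathbb Q$. Indeed, each of the countably many possible relations defines a closed nowhere dense set. The functions $P=Q+\varepsilon q(Tl\cdot\theta)$, with $Q$ a trigonometric polynomial and $\varepsilon\ne0$, are dense. For these, every $p_\Theta$ is transcendent, because the derivatives of a trigonometric polynomial at a point lie in a finitely generated field.

Fix such a $P$ and a point $(s,z)\in K_j(P)$. Perturb the forcing at this phase in the direction of a $T$-periodic trigonometric polynomial $u$, using (5.1). The variation of $F_s^n$ is $DF_s^n\,X_u$, where $X_u$ is the Hamiltonian vector field of
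$$J_u=-\int_0^{nT}u(t)\,x\circ\phi^t\,dt.$$
So the variation of $\Psi(s,z)$ is a linear function of the $2$-jet of $J_u$ at $z$. On the space of all $2$-jets this linear function is onto $\mathbb R^3$. Indeed, the value of a Hamiltonian field at $z$ and its traceless derivative are arbitrary, and $DF_s^n(z)$ is not a scalar matrix.

Suppose that the variations coming from the functions $u$ do not span $\mathbb R^3$. Then a nonzero distribution $\tilde\mu$ supported at $z$ annihilates all $J_u$. Since $\phi^{t+iT}=\phi^t\circ F_s^i$, the distribution $\mu=\sum_{i=0}^{n-1}(F_s^i)_*\tilde\mu$ satisfies $\mu(x\circ\phi^t)=0$ on $(0,T)$. It is nonzero, since its summands have distinct supports. This contradicts Lemma 4.1(ii).

By compactness, a finite-dimensional space of trigonometric polynomials makes $\Psi$ a submersion, jointly in $(s,z)$ and the parameters, near $K_j(P)$. Parametric transversality and upper semicontinuity now give invertibility on $K_j$ for almost all small parameters. ∎

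Call $P$ *regular for $\omega$* if the conclusion of Lemma 5.1 holds for all $n$ and all $\Theta',\Theta''\in\mathbb Q^N$. This is a residual condition.

If $\Theta'=\Theta''$, then $\partial_s\Psi=0$, so there are no zeros of the stated kind. By Lemma 3.1(d), for regular $P$ and rational $\Theta$, a barrier of class at least $c_*$ with rational rotation number therefore has a finite set $\Pi(p_\Theta)$, consisting of hyperbolic points.

### 5.2 Barriers do not cross resonances

**Proposition 5.2.** *Let $\|P\|_\infty\le B$, let $P$ be regular for $\omega$, and let $c\in Z(P,\omega)$. Then $\rho(p_\Theta,c)$ is independent of $\Theta$.*

*Proof.* Otherwise, by continuity, there are rational phases $\Theta',\Theta''$ and a fraction $m/n$ in lowest terms such that the rotation number $\rho(s)$ along the segment satisfies $\rho(0)<m/n<\rho(1)$.

Let $\rho(s_0)=m/n$, and let $z_0$ belong to the set $\Pi$ at the parameter $s_0$. We first claim:

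(∗) *For $s$ near $s_0$, the map $F_s^n$ has at most one fixed point near $z_0$ with trace at least $2$.*

If the trace at $z_0$ exceeds $2$, this is the implicit function theorem. Otherwise $\Psi(s_0,z_0)=0$, and $D\Psi$ is invertible there by Lemma 3.1(d) and regularity. The nearby fixed points then form a regular curve $(s(\eta),z(\eta))=\Psi^{-1}(0,0,\eta)$, on which the trace is $2+\eta$. Suppose that $s(\eta_1)=s(\eta_2)$ with $0\le\eta_1<\eta_2$. By Rolle's theorem, $s'(\eta)=0$ for some $\eta>0$. At that point $z'(\eta)$ is an eigenvector of $DF_s^n$ with eigenvalue $1$, so the trace is $2$. This contradiction proves (∗).

Let $S$ be the set of $s\in[0,1]$ for which some barrier $v$ of class $c$ has $d_v\le0$ everywhere. It is closed by Lemma 2.1(b). By (A1) it contains $0$ but not $1$. We obtain a contradiction by showing that $S$ is open in $[0,1]$.

Let $s_0\in S$, with barrier $v$, and suppose that $s_j\to s_0$ with $s_j\notin S$. By (A1) and continuity, $\rho(s_0)=m/n$. Take barriers $v_j$ of class $c$ at $s_j$, and angles $\vartheta_j$ with $d_{v_j}(\vartheta_j)>0$. By Lemmas 2.1(b) and 3.1(c) we may assume that $v_j\to v$ and $\vartheta_j\to\vartheta_0$. Then $d_v(\vartheta_0)=0$.

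This zero is isolated by (∗) and Lemma 3.1(d). So $d_v(\vartheta_0\pm\varepsilon)<0$ for small $\varepsilon>0$. For large $j$, the function $d_{v_j}$ therefore has two distinct zeros in $(\vartheta_0-\varepsilon,\vartheta_0+\varepsilon)$. By (A1) and Lemma 3.1(d), they give two fixed points of $F_{s_j}^n$ with trace at least $2$. This contradicts (∗). ∎

### 5.3 Barriers inside a resonance

**Lemma 5.3.** *For a residual set of smooth $T$-periodic $p$ with $\|p\|_\infty<B$, every barrier of class at least $c_*$ has an irrational rotation number.*

*Proof.* Fix $m/n$ and $\bar c$. Let $\mathcal C$ be the set of $T$-periodic $C^2$ functions with $\|p\|_\infty<B$ that have a barrier with rotation number $m/n$ and class in $[c_*,\bar c]$. It is relatively closed under uniform convergence. So it suffices to show that its smooth part has no interior in $C^\infty$. Otherwise $\mathcal C$ contains a ball in $C^k$ for some $k\ge2$. We work in this ball from now on.

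By Lemma 5.1 with $N=1$, the ball contains a $p_0$ for which $\Pi(p_0)$ is finite and hyperbolic. By Lemma 2.1(b), for $p$ near $p_0$ the set $\Pi(p)$ is contained in the continuation of $\Pi(p_0)$. Pass to a nearby point where $\Pi$ has the least cardinality. In a neighbourhood of that point, $\Pi(p)$ is exactly the continuation of one finite set.

Fix two neighbouring points $z_\pm(p)$ of its lift. Between them $d_v$ is either positive or negative. Each alternative holds on a closed set of $p$, so one of them holds on an open set $\mathcal U$. For $p\in\mathcal U$, the corresponding arc of the barrier is a branch of the unstable manifold of one of the points $z_\pm$, and a branch of the stable manifold of the other. It is smooth and, being a Lipschitz graph, nowhere vertical.

Choose $p\in\mathcal U$ that is not $C^\infty$ on any interval. Let $z$ be an interior point of the arc and $\zeta\ne0$ a tangent vector there. Then $\xi(t)=D(x\circ\phi^t)(z)\zeta$ solves $\ddot\xi+G''(x(t))\xi=0$, and $\xi,\dot\xi$ decay exponentially as $t\to\pm\infty$.

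We now use Melnikov's argument. Let $u$ be smooth and $T$-periodic. For $p+\varepsilon u$, each of the two branches meets the vertical through $z$ in a point depending smoothly on $\varepsilon$. These points coincide, since the branches form a single graph. The $\varepsilon$-derivative $\eta$ of the resulting heteroclinic solution is bounded together with $\dot\eta$, and solves $\ddot\eta+G''(x(t))\eta=u$. Hence $\int_{\mathbb R}u\xi\,dt=0$. Since $u$ is arbitrary, $\sum_{i\in\mathbb Z}\xi(t+iT)\equiv0$.

Thus the compactly supported distribution
$$\mu(f)=\sum_{i\in\mathbb Z}D(f\circ F^i)(z)\,\zeta$$
satisfies $\mu(x\circ\phi^t)=0$. It is nonzero, because $z$ is not periodic and is isolated in the closure of its orbit. This contradicts Lemma 4.1(i). ∎

## 6 Proof of the main results

### 6.1 Smooth forcing

*Proof of Theorem 1.1.* Fix $B$ and $\bar c>c_*$, and let
$$\mathcal O=\{(P,\omega):\|P\|_\infty<B,\ Z(P,\omega)\cap[c_*,\bar c]=\emptyset\}.$$
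This set is open by (2.4). We show that it is dense in $\{\|P\|_\infty<B\}$. The theorem then follows from Theorem 2.2, after intersecting over integers $\bar c$ and with the residual set of rationally independent $\omega$. Note that $B$ is arbitrary.

Fix $P$ with $\|P\|_\infty<B$, a vector $\omega\in\mathbb Q^N\setminus\{0\}$ with period $T$, and $k\in\mathbb N$. Since $N\ge2$, there are phases $\Theta_1,\Theta_2,\Theta_3$ on three distinct closed orbits. Apply Lemma 4.2 to each $p_j=p_{\Theta_j}$, with $M=20\beta$ and a compact set containing all barriers with class in $[c_*,\bar c]$. This gives functions $u_{j,\lambda}$. Put $q_j=p_j+u_{j,1}$.

Consider the grid
$$\mathcal N=\{\nu\in\tau^{3\beta}\mathbb Z^3:\ \nu_1+\nu_2+\nu_3=0,\ |\nu_j|\le\tau^\beta\}.$$
For small $\tau$ it has at least $\tau^{-4\beta}$ elements. For $\nu\in\mathcal N$ put $\lambda_j=e^{\nu_j/2}$. Using (5.1) and fixed cutoffs around the three orbits, change $P$ by $O(\tau)$ in $C^k$ so that the forcing at $\Theta_j$ becomes $p_j+u_{j,\lambda_j}$.

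Restriction to a closed orbit is a continuous open map. So after a further change, of size at most $\tau^M$ in $C^k$, we obtain a function $P_\nu$ that is regular for $\omega$ and whose forcing at $\Theta_1$ satisfies the conclusion of Lemma 5.3. It suffices to show that for small $\tau$ some $(P_\nu,\omega)$ lies in $\mathcal O$.

Suppose not, and choose $c(\nu)\in Z(P_\nu,\omega)\cap[c_*,\bar c]$ for each $\nu$. By Proposition 5.2 and Lemma 5.3, the barriers of class $c(\nu)$ at the three phases have a common irrational rotation number $\rho(\nu)$. They are $T$-periodic by Lemma 3.1(b).

Let $\Gamma$ be the barrier at $\Theta_j$ at time $0$, regarded as a curve in the plane, and let $\tilde\phi^t$ be the flow of $P_\nu$ at this phase. Transport the dilated curve $\lambda_j\Gamma$ by the flow $\phi^t$ of $q_j$. As $\tau\to0$, the maps $\phi^t\circ\lambda_j\circ(\tilde\phi^t)^{-1}$ tend to the identity in $C^1$ on compact sets, uniformly in $\nu$ and $t\in[0,T]$. So we obtain an invariant graph for $q_j$ on $[0,T]$, with a uniform Lipschitz constant. Its class is the enclosed area $e^{\nu_j}c(\nu)$.

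Pair this graph with the circle map induced by $\lambda_j\tilde\phi^T\lambda_j^{-1}$ on $\lambda_j\Gamma$, whose natural lift has rotation number $\rho(\nu)$. By Lemma 4.2 the pair is $\delta$-closed for $q_j$, with $\delta=O(\tau^{20\beta})$. The forcing $q_j$ does not depend on $\nu$.

Let $\nu\ne\nu'$, labelled so that $\rho(\nu)\le\rho(\nu')$. Both numbers are irrational, so Lemma 3.2 forces
$$e^{\nu_j}c(\nu)\le e^{\nu_j'}c(\nu')+O(\tau^{4\beta}),\qquad j=1,2,3.$$
The components of $\nu-\nu'$ sum to zero, so $\nu_j-\nu_j'\ge\tau^{3\beta}$ for some $j$. For small $\tau$ it follows that
$$\log c(\nu')-\log c(\nu)\ge\tfrac12\tau^{3\beta}.$$
All the numbers $\log c(\nu)$ lie in a fixed interval. Hence $\mathcal N$ has only $O(\tau^{-3\beta})$ elements, a contradiction. ∎

### 6.2 Entire forcing

Let $G=x^4/4$. Then $h=\kappa r^{4/3}$ and $x=r^{1/3}X(\vartheta)$, where $\kappa$ is constant and $X$ has mean zero. At high energy the rotation number can be computed by averaging. We write $\langle\cdot\rangle$ for the time average.

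**Lemma 6.1.** *There is a $\kappa_1>0$ such that, whenever a smooth $T$-periodic $p$ has a barrier of large class $c$,*
$$\rho(p,c)/T=h'(c)+\kappa_1\langle p^2\rangle c^{-5/3}+O(c^{-2}).$$
*The threshold for $c$ and the implied constant depend only on $B$ and a bound for $\|p\|_{C^{11}}$, and not on $T$.*

*Proof.* Put $R=c^{1/3}$. We look for $S=\sum_{j=0}^{10}R^{-j}S_j(\vartheta,t)$, with each $S_j$ periodic and of mean zero in $\vartheta$, such that
$$S_t+H(\vartheta,c+S_\vartheta,t)=K(t,c)+O(R^{-10}).$$
The left side has an expansion in powers of $R^{-1}$, beginning with
$$h(c)+R\big(\tfrac43\kappa S_\vartheta-pX\big)+S_t+R^{-2}\big(\tfrac29\kappa S_\vartheta^2-\tfrac13pXS_\vartheta\big)+O(R^{-5}).$$
The coefficient of $R^{1-j}$ is $\frac43\kappa\,\partial_\vartheta S_j$ plus terms that are already known. We put their mean into $K$ and solve for $S_j$. In particular $\partial_\vartheta S_0=3pX/(4\kappa)$. The means at the orders $R$, $1$ and $R^{-1}$ vanish, and we obtain
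$$K(t,c)=h(c)-\frac{\int X^2d\vartheta}{8\kappa}\,p(t)^2R^{-2}+\sum_{j=3}^9K_j(t)R^{-j}.$$
All coefficients and the remainder are bounded in terms of $\|p\|_{C^{11}}$. So $U^c=c\vartheta+S-\int_0^tK\,dt$ solves the Hamilton–Jacobi equation up to $O(R^{-10})$.

Let $V$ be the potential of the barrier, $\gamma$ an orbit on it, and $\varrho=\rho/T$. At a spatial maximum of the periodic function $V-U^c$, the $\vartheta$-derivatives of $V$ and $U^c$ agree. So this maximum grows at rate at most $O(R^{-10})$. The action of $\gamma$ is the increment of $V$, and hence its mean action is at most $c\varrho-\bar K(c)+O(R^{-10})$, where $\bar K=\langle K\rangle$.

For $c'=c\pm R^{-4}$, Fenchel's inequality applied to $U^{c'}$ bounds the mean action below by $c'\varrho-\bar K(c')-O(R^{-10})$. Therefore
$$\bar K(c')-\bar K(c)\ge(c'-c)\varrho-O(R^{-10}).$$
Since $\bar K''=O(R^{-2})$, the two choices of sign give $\varrho=\bar K'(c)+O(R^{-6})$. This is the claim, with $\kappa_1=\int X^2d\vartheta/(12\kappa)$. ∎

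*Proof of Theorem 1.2.* Let $P$ be regular for all $\omega\in\mathbb Q^N\setminus\{0\}$, and suppose that no Fourier coefficient of $P^2$ vanishes. Each coefficient is a nonzero continuous quadratic form in $P$, so these conditions are residual. Fix $B>\|P\|_\infty$ and a closed ball $O_0\subset\mathbb R^N\setminus\{0\}$.

Let $k\in\mathbb Z^N\setminus\{0\}$, and let $\omega\in O_0$ be rational with $k\cdot\omega=0$. The function $\Theta\mapsto\langle p_\Theta^2\rangle$ has the same $k$-th Fourier coefficient as $P^2$. So its oscillation has a positive lower bound independent of $\omega$. By Lemma 6.1 and Proposition 5.2, there is a $c(k)\ge c_*$ such that
$$Z(P,\omega)\cap[c(k),\infty)=\emptyset\qquad\text{for all rational }\omega\in O_0\cap k^\perp.\tag{6.1}$$

We now pass from one resonant hyperplane to the next, as in Khintchine's construction of singular vectors [Kh]. Enumerate $\mathbb Z^N\setminus\{0\}$ as $l_1,l_2,\dots$. Suppose that $\omega^j$ is a rational interior point of a closed ball $O_{j-1}\subset O_0$, and that $Z(P,\omega^j)\cap[c_j,\infty)=\emptyset$. For $j=1$ this can be arranged by (6.1).

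Since $N\ge3$, there is a nonzero integer vector $k\perp\omega^j$ that is not parallel to $l_j$. Put $c_{j+1}=\max\{c_j+1,c(k)\}$. The rational points of $k^\perp\setminus l_j^\perp$ accumulate at $\omega^j$. By (2.4) we can choose one of them, $\omega^{j+1}$, and a closed ball $O_j\subset O_{j-1}\setminus l_j^\perp$ centred at it, such that
$$Z(P,\omega)\cap[c_j,c_{j+1}]=\emptyset\qquad\text{for all }\omega\in O_j.$$
By (6.1) the induction continues.

Any $\omega\in\bigcap_jO_j$ is rationally independent and satisfies $Z(P,\omega)\cap[c_1,\infty)=\emptyset$. So Theorem 2.2 applies. Since $O_0$ was arbitrary, such $\omega$ are dense. ∎

### 6.3 A variable leading coefficient

For (1.3) the dilations act exactly, so Lemma 4.2 is not needed. We first check that the other results carry over.

Put $b(t)=a(\Theta+t\omega)^{-1/6}$. In the symplectic coordinates $\tilde x=x/b$, $\tilde y=b\dot x-\dot bx$, the Hamiltonian is
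$$b^{-2}\big(\tfrac12\tilde y^2+\tfrac14\tilde x^4\big)+\tfrac12b\ddot b\,\tilde x^2-bp\,\tilde x.$$
Pass to action-angle coordinates and cut off the last two terms as in Section 2.1. Since $\tilde x^2=r^{2/3}X(\vartheta)^2$, we obtain in place of (2.1)
$$H_{rr}\ge\tfrac12b^{-2}h'',\qquad|\dot\vartheta-b^{-2}h'(r)|\le1,\qquad\Big|\frac d{dt}h'(r)\Big|\le C,$$
locally uniformly in $(a,P,\omega)$. The increment of $\vartheta$ over $[t-1,t]$ is now $h'(r(t))\int_{t-1}^tb^{-2}+O(1)$, so (2.2) holds with another constant. Hence Section 2 and Lemma 3.1 remain valid with a larger, locally uniform $c_*$. Theorem 2.2 then gives solutions with $r\to\infty$.

In Lemma 5.1 we approximate $a$ by a trigonometric polynomial and perturb only $P$. For such $a$, the proof of Lemma 4.1(ii) works with $A=y\partial_x-ax^3\partial_y+\partial_t$, if the polynomials in $\mathcal V$ are allowed quotients of trigonometric polynomials as coefficients. Indeed, (4.1) and division by $a$ again give all the fields $x^j\partial_y$. The field $y\partial_x$ is obtained from
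$$\big[[x\partial_y,A],A\big]=-2y\partial_x-4ax^3\partial_y.$$
So regular pairs $(a,P)$ are residual, and Proposition 5.2 holds for them.

*Proof of Theorem 1.3.* Work in an open set of triples on which $c_*$ is fixed. Let $\omega\ne0$ be rational and let $(a,P)$ be regular for $\omega$. As in Section 6.1, it suffices to find an arbitrarily close pair $(a',P')$ with $Z(a',P',\omega)\cap[2c_*,\infty)=\emptyset$.

Choose a nonzero integer vector $k\perp\omega$, and rational phases $\Theta_1,\Theta_2,\Theta_3$ with distinct values of $k\cdot\Theta_j$ modulo $1$. Let $\Sigma\subset\mathbb R^3$ consist of the points $(\log c_1,\log c_2,\log c_3)$ such that $(a,P)$ has barriers of class $c_j\ge c_*$ at $\Theta_j$ with a common rotation number.

Rational rotation numbers contribute countably many points to $\Sigma$, by Lemma 3.1(c) and the finiteness of $\Pi$. An irrational rotation number contributes at most one point. These points are totally ordered coordinatewise, since barriers with different rotation numbers are disjoint and the upper one rotates faster. So they lie on a Lipschitz curve, parametrized by the sum of the coordinates. Consequently $\mathbb R(1,1,1)-\Sigma$ is a null set. Choose a small $\nu\in\mathbb R^3$ outside it.

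Let $\psi$ be the trigonometric polynomial of degree at most one with $\psi(k\cdot\Theta_j)=\nu_j$, and set
$$\lambda(\Theta)=e^{\psi(k\cdot\Theta)/2},\qquad(a',P')=(\lambda^{-2}a,\lambda P).$$
This pair is entire and tends to $(a,P)$ as $\nu\to0$.

The function $\lambda$ is constant along each orbit $\Theta+t\omega$. So $x\mapsto\lambda x$ maps solutions for $(a,P)$ to solutions for $(a',P')$. In the coordinates above it fixes $\vartheta$ and multiplies $r$ by $\lambda^2$. It also transforms $\Psi(s,z)$ into $\operatorname{diag}(\lambda,\lambda,1)\Psi(s,z/\lambda)$. Hence $(a',P')$ is regular for $\omega$.

Suppose that $c\in Z(a',P',\omega)$ and $c\ge2c_*$. By Proposition 5.2 the barriers of class $c$ have a common rotation number. Undoing the dilations gives $(\log c)(1,1,1)-\nu\in\Sigma$, contrary to the choice of $\nu$. ∎
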